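\documentclass[10pt]{amsart}
\usepackage{amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=teal,citecolor=teal]{hyperref}
\usepackage{xcolor}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\coker}{coker}
\newcommand{\X}{\mathcal X}
\newcommand{\U}{\mathcal U}
\newcommand{\HG}{\mathcal H}
\newcommand{\F}{\mathscr F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\rH}{\widetilde H}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}

\begin{document}

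\title[Higher extensions for degenerate Hecke algebras]{Higher extensions for $0$-Hecke and pro-$p$ Iwahori--Hecke algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 20C08; Secondary 16E30, 22E50, 05E45}

\begin{abstract}
We compute, in every degree, the extension groups between characters of the $0$-Hecke algebra of any Coxeter system of finite rank.
We do the same for the simple supersingular modules of the pro-$p$ Iwahori--Hecke algebra of a split simply connected $p$-adic group, and deduce a formula for $\GL_n$.
The answer is a sum of reduced cohomology groups of explicit simplicial complexes, indexed by flags of spherical subsets.
The proof adapts Koizumi's localization and periodicity method for the magnitude homology of tope graphs.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The $0$-Hecke algebra of a Coxeter system $(W,S)$ is generated by idempotents satisfying the braid relations.
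Norton \cite{Nor} showed that, for finite $W$, its simple modules are characters indexed by the subsets of $S$.
The groups $\Ext^1$ between them were found by Duchamp--Hivert--Thibon \cite{DHT} in type $A$ and by Fayers \cite{Fay} in all finite types.

A closely related algebra occurs in the mod $p$ representation theory of a $p$-adic group, namely the pro-$p$ Iwahori--Hecke algebra \cite{Vig05}.
Its simple supersingular modules are built from characters of the affine subalgebra \cite{Oll,Vig17}.
Nadimpalli \cite{Nad} studied $\Ext^1$ between such characters, and Abe \cite{Abe} determined $\Ext^1$ between all simple modules.
Ollivier--Schneider \cite{OS} proved that the algebra is Gorenstein, and Kozio\l{} \cite{Koz} showed that supersingular modules almost always have infinite projective dimension.
Thus there are nonzero extensions in arbitrarily high degrees, and the problem is to compute them.

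To our knowledge, for both kinds of algebra this had been done only in small rank (see \cite{Dup} for recent work in semisimple rank one) and in the case where all generators square to zero.
The latter case includes the nilCoxeter algebra, treated by Benson \cite{Ben}, and Koizumi's computation of the magnitude homology of Cayley graphs of finite and affine Coxeter groups \cite{Koi}.
In this paper we compute the extension groups between characters in all degrees and all ranks.

We work with a class of algebras $H$ containing all these examples.
A character $\chi$ of $H$ gives each element of $S$ one of three colours: $1$, $0$, or \emph{nil}.
Call a spherical subset \emph{active} if none of its connected components is entirely of colour $1$ or entirely of colour $0$.
An \emph{active flag} is a sequence
\[
\F=(T_1\supseteq T_2\supseteq\cdots\supseteq T_m)
\]
of nonempty active subsets, where the colouring is reflected and reversed after each step; see Section~\ref{sec:flags}.
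Put $|\F|=\sum_i|T_i|$.
A second character $\psi$ determines a simplicial complex $\Delta_\F(\psi)$ with vertices in $S$.
Our main result, Theorem~\ref{thm:flags}, is
\[
\Ext^n_H(\chi,\psi)\cong\bigoplus_{\F}\rH^{\,n-|\F|-1}\bigl(\Delta_\F(\psi)\bigr).
\]
For a $0$-Hecke algebra the sum is over all active flags, and in general it is over those ending at the torus character of $\psi$.

For finite $W$, each $\Delta_\F(\psi)$ is contractible or has the homotopy type of a sphere.
Hence the dimensions are obtained by counting flags and do not depend on the field.
The Poincar\'e series are always rational, and we determine their rate of growth.
For a split, simply connected, almost simple group of rank $r$, a simple supersingular module has complexity $r-1$ if its torus character is trivial, and $r$ otherwise.
For $\GL_n$, the extension groups are the invariants and coinvariants of a rotation acting on sums of the above form.
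For other split groups we obtain the extension groups over the affine subalgebra only.
We do not treat non-split groups.

The method comes from \cite{Koi}.
There, the chain complex is decomposed by recording how often each hyperplane is crossed.
A summand localizes to the face given by its support, and a summand of full support is a smaller one shifted by the rank.
Iterating the two steps produces flags.
In our setting the relation $\tau_s^2=\tau_s$ destroys the crossing grading, and many flags cancel.
We show that the \emph{active part} of the support still splits the complex, up to quasi-isomorphism.
The splitting is built from retractions of $H$ onto its parabolic subalgebras, and the cancellations are recorded by simplicial complexes.
Flags of spherical subsets were used earlier by De Concini--Salvetti \cite{DCS} to resolve the trivial module of a Coxeter group.

Section~2 introduces the algebras and their characters.
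Section~3 constructs a resolution and states the localization and periodicity theorem, whose proof occupies Sections~4 and~5.
Section~6 derives the flag formula and its consequences, and Section~7 contains examples.

\subsection*{Use of AI}
This paper, including its proofs and examples, was written by an AI system.
No computer algebra was used.

\subsection*{Conventions and notation}
We fix a field $k$.
Modules are left modules, and simplicial cohomology has coefficients in $k$.
Every simplicial complex contains the empty face, and $\rH^{-1}(\{\varnothing\})=k$.
For a finite set $U$, put $\det(U)=\bigwedge^{|U|}k^U$.
The symmetric difference of $I$ and $J$ is $I\triangle J$.

\section{Preliminaries}

\subsection{Coxeter groups}
Let $(W,S)$ be a Coxeter system with $S$ finite; we refer to \cite{BB} for the standard facts below.
Components of a subset of $S$ are taken in the Coxeter graph.
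For $T\subseteq S$, let $T^\perp$ be the set of elements of $S\setminus T$ commuting with every element of $T$.
A subset $U$ is \emph{spherical} if $W_U$ is finite, and then $w_U$ denotes its longest element.
Conjugation by $w_U$ preserves each component of $U$.

Let $W^U$ be the set of elements $d$ that are minimal in $dW_U$.
Each element of $W$ is uniquely $dv$ with $d\in W^U$ and $v\in W_U$, and the lengths add.
The right descent set $D(w)$ of $w$ is spherical, and a spherical subset $U$ lies in $D(w)$ if and only if $w\in W^Uw_U$.

\begin{lemma}\label{lem:support}
Let $V$ be spherical, let $t\in V$, and let $K$ be the component of $V$ containing $t$.
Then $w_Vw_{V\setminus\{t\}}=w_Kw_{K\setminus\{t\}}$, and this element lies in $W_L$ if and only if $K\subseteq L$.
\end{lemma}

\begin{proof}
The longest elements of the other components cancel.
The element $w_Kw_{K\setminus\{t\}}$ makes negative every positive root of $W_K$ involving the simple root of $t$.
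Since $K$ is connected, one such root involves all simple roots of $K$.
The only positive roots made negative by an element of $W_L$ are roots of $W_L$.
\end{proof}

\subsection{Degenerate Hecke algebras}
Let $\X$ be a finite $W$-set.
Suppose that each $x\in\X$ is equipped with a set $R_x$ of reflections of $W$ such that
\begin{equation}\label{eq:R}
rx=x\quad(r\in R_x),\qquad R_{wx}=wR_xw^{-1}\quad(w\in W).
\end{equation}
Put $S_x=S\cap R_x$.
Let $c_s(x)$ be $1$ if $s\in S_x$, and $0$ otherwise.

\begin{definition}
A \emph{degenerate Hecke algebra} for these data is a $k$-algebra $H$ with orthogonal idempotents $e_x$ $(x\in\X)$ of sum $1$ and elements $\tau_s$ $(s\in S)$ such that the following hold.
\begin{enumerate}
\item The $\tau_s$ satisfy the braid relations, and
\[
\tau_se_x=e_{sx}\tau_s,\qquad \tau_s^2=c_s\tau_s,\qquad\text{where }c_s=\sum_xc_s(x)e_x.
\]
\item The elements $\tau_we_x$ $(w\in W,\ x\in\X)$ form a basis, where $\tau_w$ is the product along a reduced word for $w$.
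\end{enumerate}
\end{definition}

The algebra presented by the relations in (1) is spanned by the $\tau_we_x$.
Hence these are defining relations for $H$.
For $U\subseteq S$, the span $H_U$ of the $\tau_we_x$ with $w\in W_U$ is a degenerate Hecke algebra for $(W_U,U)$.
The right $H_U$-module $H$ is free on $\{\tau_d\mid d\in W^U\}$.

\begin{example}\label{ex:basic}
Let $\X$ be a point.
If $R_x$ consists of all reflections, then $H$ is the $0$-Hecke algebra.
If $R_x=\varnothing$, it is the nilCoxeter algebra.
For finite $W$, the choice $\X=W$ and $R_x=\varnothing$ gives the algebra whose $\Ext$ groups are the magnitude cohomology of the Cayley graph \cite{AI}.
\end{example}

\begin{example}\label{ex:prop}
Let $F$ be a nonarchimedean local field with residue field $\Fq$ of characteristic $p$, and let $k$ be algebraically closed of characteristic $p$.
Let $G$ be a split connected reductive group over $F$ with split maximal torus $\mathbf T$.
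Write its extended affine Weyl group as $W\rtimes\Omega$, where $(W,S)$ is the affine Coxeter system.
By \cite{Vig05} (see also \cite{OS}), the pro-$p$ Iwahori--Hecke algebra $\HG(G)$ over $k$ has a basis $(h_w)$ indexed by an extension of $W\rtimes\Omega$ by $\mathbf T(\Fq)$, with
\[
h_vh_w=h_{vw}\quad\text{if the lengths add},\qquad
h_{n_s}^2=h_{n_s}\sum_{a\in\Fq^\times}h_{\alpha_s^\vee(a)}.
\]
Here $n_s$ is the Chevalley lift of $s\in S$, and $\alpha_s$ is the gradient of the corresponding simple affine root.
The $n_s$ satisfy the braid relations.
Indeed, if $st$ has finite order, then $(n_s,n_t)$ is conjugate under $\mathbf T(\overline F)$ to the standard pair of lifts in a subgroup of semisimple rank two, so \cite{Tit} applies.

The \emph{affine subalgebra} $H\subseteq\HG(G)$ is spanned by the $h_w$ with $w$ lying over $W$.
Put $\X=\Hom(\mathbf T(\Fq),k^\times)$, and let $R_x$ consist of the affine reflections whose root $\alpha$ satisfies $x\circ\alpha^\vee=1$.
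Let $e_x\in k[\mathbf T(\Fq)]$ be the idempotent of $x$.
The sum in the quadratic relation equals $(q-1)c_s=-c_s$.
Thus $H$ is a degenerate Hecke algebra with $\tau_s=-h_{n_s}$.
If $G$ is semisimple and simply connected, then $H=\HG(G)$.
\end{example}

\subsection{Characters}
The one-dimensional $H$-modules are indexed by the pairs $\chi=(x,I)$ with $x\in\X$ and $I\subseteq S_x$.
On $(x,I)$, the idempotent $e_x$ acts as $1$, and $\tau_w$ acts as $1$ if $w\in W_I$ and as $0$ otherwise.
The elements of $I$, of $S_x\setminus I$, and of $S\setminus S_x$ have colours $1$, $0$, and nil, respectively.
We often suppress restriction to $H_U$ from the notation.

If $W$ is finite, every simple module is a character.
To see this, take a nonzero vector $m=e_xm$ and a longest $w$ with $\tau_wm\neq0$.
Then $\tau_wm$ spans a submodule.

\begin{definition}
Fix $\chi=(x,I)$.
A connected subset of $S$ is \emph{inert} if it is contained in $I$ or in $S_x\setminus I$.
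A spherical subset is \emph{inert} if all its components are inert, and \emph{active} if none of them is.
The empty set is both.
\end{definition}

Every spherical subset $U$ is uniquely $T\sqcup C$ with $T$ active and $C\subseteq T^\perp$ inert.
We call $T$ its \emph{active part}.
Subsets of inert sets are inert.

For spherical $U$, define a character of $H_U$ by
\[
\theta_U\chi=\bigl(w_Ux,\ w_U\,((S_x\setminus I)\cap U)\,w_U\bigr).
\]
By \eqref{eq:R}, its colouring is obtained from that of $\chi$ on $U$ by conjugating by $w_U$ and exchanging $0$ and $1$.
In particular, $\theta_U\theta_U\chi$ is the restriction of $\chi$ to $H_U$.

\section{Localization and periodicity}

Fix a character $\chi=(x,I)$.
We first resolve $\chi$ by modules induced from spherical subsets.
This resolution is a relative of the complexes in \cite{Deo,OS}, and in the $0$-Hecke case its generators are Norton's socle elements \cite{Nor}.
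For spherical $U$, put
\[
\eta_U=\sum_{v\in W_{I\cap U}}(-1)^{\ell(w_{I\cap U})-\ell(v)}\,\tau_{w_Uv^{-1}}\,e_x\in He_x.
\]

\begin{lemma}\label{lem:eta}
Let $U\subseteq V$ be spherical.
\begin{enumerate}
\item The line $k\eta_U$ is an $H_U$-module isomorphic to $\theta_U\chi$.
\item The elements $\tau_d\eta_U$ $(d\in W^U)$ form a basis of $H\eta_U$.
Hence $H\eta_U\cong H\otimes_{H_U}\theta_U\chi$.
\item We have
\begin{equation}\label{eq:eta}
\eta_V=\sum_b(-1)^{\ell(w_{I\cap V})-\ell(w_{I\cap U})-\ell(b)}\,\tau_{w_Vb^{-1}w_U}\,\eta_U,
\end{equation}
where $b$ runs over the elements of $W_{I\cap V}$ that are minimal in $W_Ub$.
For such $b$, the element $w_Vb^{-1}w_U$ lies in $W^U$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $W_I$ fixes $x$, we have $e_{w_Ux}\eta_U=\eta_U$.
Let $s\in U$ and $s^*=w_Usw_U$.
Put $\varepsilon=1$ if $s^*\in I$, and $\varepsilon=0$ otherwise.
If $v\in W_{I\cap U}$ and $\ell(vs^*)>\ell(v)$, then
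\[
\tau_{w_Uv^{-1}}=\tau_s\,\tau_{w_U(vs^*)^{-1}}.
\]
When $\varepsilon=0$, every $v\in W_{I\cap U}$ is of this kind.
When $\varepsilon=1$, the group $W_{I\cap U}$ is partitioned into the pairs $\{v,vs^*\}$.
In both cases $\eta_U=(\tau_s-\varepsilon)z$ for some $z\in e_{sw_Ux}H$.
Since $c_s(w_Ux)=c_{s^*}(x)$, we obtain
\[
\tau_s\eta_U=(c_{s^*}(x)-\varepsilon)\,\tau_sz.
\]
This is $\eta_U$ if $s^*\in S_x\setminus I$, and zero otherwise.

(2) By (1), these elements span $H\eta_U$.
They are independent because $\tau_d\eta_U$ is $\pm\tau_{dw_U}e_x$ plus terms of smaller length.

(3) Write $v\in W_{I\cap V}$ as $v'b$ with $v'\in W_U$ and $b$ minimal in $W_Ub$.
Then $v'\in W_{I\cap U}$ and $b\in W_{I\cap V}$, and every such pair occurs.
The element $w_Vb^{-1}$ is maximal in $w_Vb^{-1}W_U$, so $w_Vb^{-1}w_U\in W^U$.
Therefore $\tau_{w_Vv^{-1}}=\tau_{w_Vb^{-1}w_U}\tau_{w_Uv'^{-1}}$, and summing gives \eqref{eq:eta}.
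\end{proof}

Thus $H\eta_V\subseteq H\eta_U$ for $U\subseteq V$.
Define a complex $X$ by
\[
X_n=\bigoplus_{\substack{U\text{ spherical}\\|U|=n}}\det(U)\otimes H\eta_U,
\]
with differential
\[
(u_1\wedge\dots\wedge u_n)\otimes h\longmapsto
\sum_i(-1)^{i-1}(u_1\wedge\dots\wedge\widehat{u_i}\wedge\dots\wedge u_n)\otimes h.
\]

\begin{proposition}\label{prop:resolution}
The map $X_0=He_x\to\chi$ sending $e_x$ to $1$ makes $X$ a resolution of $\chi$.
\end{proposition}

\begin{proof}
The element $\eta_{\{s\}}$ is $(1-\tau_s)e_x$ for $s\in I$ and $\tau_se_x$ otherwise.
Hence $\chi$ is a quotient of $H_0(X)$.
Filter $He_x$ by length and give each $H\eta_U$ the induced filtration.
By the proof of Lemma~\ref{lem:eta}(2), the associated graded space of $H\eta_U$ has as a basis the $\tau_we_x$ with $U\subseteq D(w)$.
So the associated graded complex is the direct sum, over $w\in W$, of the augmented chain complexes of the simplices on $D(w)$.
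The summand for $w\neq1$ is exact, and the summand for $w=1$ is $k$ in degree zero.
The filtration is exhaustive and bounded below, which proves the claim.
\end{proof}

Let $\psi=(y,J)$ be a second character.
For an active subset $T$, define the simplicial complex
\[
\Delta_T(\chi,\psi)=\{C\subseteq T^\perp\cap(I\triangle J)\mid C\text{ is spherical and inert for }\chi\}.
\]

\begin{theorem}[Localization and periodicity]\label{thm:recursion}
There is a canonical isomorphism
\[
\Ext^n_H(\chi,\psi)\cong
\bigoplus_{T\text{ active}}\ \bigoplus_{i+j=n-|T|}
\det(T)^*\otimes\rH^{\,i-1}\bigl(\Delta_T(\chi,\psi)\bigr)\otimes\Ext^j_{H_T}(\theta_T\chi,\psi).
\]
\end{theorem}

The summands with $T\neq S$ are computed in proper parabolic subalgebras.
If $S$ is itself active, the remaining summand is $\Ext_H^{n-|S|}(\theta_S\chi,\psi)$.
These two statements correspond to the localization and periodicity theorems of \cite{Koi}.
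The proof is completed in Section~\ref{sec:proof}.

\section{Lemmas on parabolic subalgebras}

We keep $\chi=(x,I)$ and $\psi=(y,J)$ fixed, and write $\Delta_T=\Delta_T(\chi,\psi)$.
The first lemma extends the familiar retractions of $0$-Hecke algebras onto parabolic subalgebras.

\begin{lemma}[Retraction lemma]\label{lem:retraction}
For every $T\subseteq S$, there is an algebra homomorphism $\rho_T\colon H\to H_T$ which is the identity on $H_T$ and satisfies
\[
\rho_T(\tau_s)=
\begin{cases}
c_s,&\text{if }s\in J\setminus T;\\
0,&\text{if }s\notin J\cup T.
\end{cases}
\]
\end{lemma}

\begin{proof}
We check the defining relations.
By \eqref{eq:R}, we have $c_se_z=e_{sz}c_s$ for $z\in\X$.
The quadratic relations are clear.
So is the braid relation for $s$ and $t$, unless, up to interchanging them, $s\in J\setminus T$ and $t\in T$.
Assume this, and let $m<\infty$ be the order of $st$.

If $m=2$, then $c_s(tz)=c_s(z)$ for all $z$, so $c_s$ commutes with $\tau_t$.
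For any $m$, we have
\[
c_s\tau_tc_s\,e_z=c_s(z)c_s(tz)\,\tau_te_z,\qquad
\tau_tc_s\tau_t\,e_z=c_s(z)c_t(z)\,\tau_te_z.
\]
The second formula uses that $c_t(z)=1$ implies $tz=z$.

Let $m=3$.
If $s\in R_z$, then $R_z$ is stable under conjugation by $s$.
Since $tst=sts$, it follows that $tst\in R_z$ if and only if $t\in R_z$.
Thus $c_s(tz)=c_t(z)$, and the two displayed expressions agree.

Let $m\geq4$.
Both sides of the braid relation contain the factor $\tau_tc_s\tau_t$.
By the second formula, this element is unchanged by multiplication by $c_s$ or $\tau_t$ on either side.
Hence both sides are equal to it.
\end{proof}

Since $J\subseteq S_y$, inflating the restriction of $\psi$ along $\rho_T$ gives back $\psi$.
For an active subset $T$, put
\[
\chi_T=\rho_T^*\,\theta_T\chi=(w_Tx,J_T).
\]
This is a character of $H$, and $J_T\setminus T=(J\setminus T)\cap S_{w_Tx}$.

\begin{lemma}[Inert components]\label{lem:inert}
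Let $U=T\sqcup C$ be spherical with active part $T$.
\begin{enumerate}
\item If $C\notin\Delta_T$, then $\Ext^*_{H_U}(\theta_U\chi,\psi)=0$.
\item If $C\in\Delta_T$, then $\theta_U\chi$ is the restriction of $\chi_T$.
Moreover, inflation along $\rho_T\colon H_U\to H_T$ is an isomorphism
\[
\Ext^*_{H_T}(\theta_T\chi,\psi)\xrightarrow{\ \sim\ }\Ext^*_{H_U}(\theta_U\chi,\psi).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $O=W_Tx$ and $e_O=\sum_{z\in O}e_z$.
The elements of $C$ lie in $S_x$ and commute with $W_T$, so $C\subseteq S_z$ for every $z\in O$.
Therefore $W_C$ fixes $O$ pointwise, $e_O$ is central in $H_U$, and $e_OH_U$ is the tensor product of $e_OH_T$ with the $0$-Hecke algebra of $W_C$.
The character $\theta_U\chi$ restricts to $\theta_T\chi$ on $H_T$, and its elements of colour $1$ in $C$ are those of $C\setminus I$.

For a component $K$ of $C$, put
\[
\epsilon_K=
\begin{cases}
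\sum_{w\in W_K}(-1)^{\ell(w)}\tau_we_O,&\text{if }K\subseteq I;\\
\tau_{w_K}e_O,&\text{otherwise}.
\end{cases}
\]
For $s\in K$, multiplication by $\tau_s$ on either side kills $\epsilon_K$ in the first case and fixes it in the second.
Thus $\epsilon=e_O\prod_K\epsilon_K$ is a central idempotent of $H_U$, and multiplication by $\epsilon$ identifies $e_OH_T$ with $\epsilon H_U$.
It acts as $1$ on $\theta_U\chi$.
On $\psi$, it acts as $1$ if $y\in O$ and $J\cap C=C\setminus I$, and as $0$ otherwise.
The condition $J\cap C=C\setminus I$ is equivalent to $C\in\Delta_T$.
This proves (1).

Suppose that $C\in\Delta_T$.
Then $J_T\cap C=J\cap C=C\setminus I$, which gives the first assertion of (2).
Also $\rho_T(\epsilon)=e_O$, so $\rho_T$ restricts to an isomorphism $\epsilon H_U\to e_OH_T$.
If $y\in O$, both sides of the inflation map are computed in these isomorphic direct factors.
If $y\notin O$, both sides vanish.
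\end{proof}

\section{Proof of the localization and periodicity theorem}\label{sec:proof}

\subsection{A chain map for each active subset}
Fix an active subset $T$, and put
\[
\U_T=\{T\cup C\mid C\in\Delta_T\}.
\]
For $U\in\U_T$, Lemmas~\ref{lem:eta}(2) and~\ref{lem:inert}(2) give an $H$-linear map
\[
f_U\colon H\eta_U\longrightarrow\chi_T,\qquad \eta_U\longmapsto1.
\]
The next proposition replaces the crossing grading of \cite{Koi}.
It shows that $f_U$ vanishes on the generators having a larger active part.

\begin{proposition}\label{prop:key}
Let $U\in\U_T$, and let $V=U\sqcup\{t\}$ be spherical.
Then
\[
f_U(\eta_V)=
\begin{cases}
1,&\text{if }V\in\U_T;\\
0,&\text{otherwise}.
\end{cases}
\]
\end{proposition}

\begin{proof}
Suppose first that $\theta_V\chi$ is not the restriction of $\chi_T$.
Then there is no nonzero map $H\eta_V\to\chi_T$, and $V\notin\U_T$ by Lemma~\ref{lem:inert}(2).
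So the claim holds.

We may now assume that $\chi_T$ restricts to $\theta_V\chi$ on $H_V$, as well as to $\theta_U\chi$ on $H_U$.
Counting elements of colour $1$ gives
\[
|J_T\cap V|=|(S_x\setminus I)\cap V|,\qquad
|J_T\cap U|=|(S_x\setminus I)\cap U|.
\]
Subtracting, we obtain
\begin{equation}\label{eq:count}
t\in J_T\quad\Longleftrightarrow\quad t\in S_x\setminus I.
\end{equation}
By \eqref{eq:eta}, the scalar $f_U(\eta_V)$ is the sum of the signs attached to those $b$ for which $d=w_Vb^{-1}w_U$ lies in $W_{J_T}$.
Let $K$ be the component of $V$ containing $t$.

Suppose that $t\in I$.
Then $t\notin J_T$ by \eqref{eq:count}, so a contributing $d$ lies in $W_U\cap W^U=\{1\}$.
The only candidate is therefore $b=w_Uw_V$.
By Lemma~\ref{lem:support}, it lies in $W_{I\cap V}$ exactly when $K\subseteq I$.
In that case
\[
\ell(b)=\ell(w_K)-\ell(w_{K\setminus\{t\}})=\ell(w_{I\cap V})-\ell(w_{I\cap U}),
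\]
so its sign is $+1$.

Suppose that $t\notin I$.
Then $W_{I\cap V}\subseteq W_U$, so the only candidate is $b=1$, with sign $+1$ and $d=w_Vw_U$.
By Lemma~\ref{lem:support}, it contributes exactly when $K\subseteq J_T$.
Since $\chi_T$ restricts to $\theta_V\chi$ and $w_VKw_V=K$, this means that $K\subseteq S_x\setminus I$.

In both cases, $f_U(\eta_V)$ is $1$ if $K$ is inert and $0$ otherwise.
It remains to show that $K$ is inert if and only if $V\in\U_T$.
If $V\in\U_T$, then $t$ lies outside the active part of $V$, so $K$ is inert.
Conversely, let $K$ be inert.
The components of $K\setminus\{t\}$ are then inert, so $U$ and $V$ have the same active part $T$.
In particular $t\in T^\perp\cap S_x$, and hence $t\in S_{w_Tx}$.
Thus $t\in J$ if and only if $t\in J_T$.
Now \eqref{eq:count} gives $t\in I\triangle J$, so $V\in\U_T$.
\end{proof}

Define a complex $Y_T$ of $H$-modules by
\[
(Y_T)_n=\bigoplus_{U\in\U_T,\ |U|=n}\det(U)\otimes\chi_T.
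\]
Its differential is given by the same formula as that of $X$, omitting the terms which delete an element of $T$.
Thus $Y_T$ is the augmented chain complex of $\Delta_T$ tensored with $\det(T)\otimes\chi_T$, with a face $C$ placed in degree $|T|+|C|$.

Let $\Phi_T\colon X\to Y_T$ be $f_U$ on the summands with $U\in\U_T$, and zero on the others.
Then $\Phi_T$ is a chain map.
Indeed, for $U\in\U_T$, Proposition~\ref{prop:key} says that the components of $\Phi_T\partial$ and $\partial\Phi_T$ from the summand $U\sqcup\{t\}$ to the summand $U$ agree, and there are no other components.

\subsection{Conclusion of the proof}
Choose an injective resolution $\mathcal I$ of $\psi$ over $H$.
For each active $T$, choose an injective resolution $\mathcal J_T$ of $\psi$ over $H_T$.
Then $\rho_T^*\mathcal J_T$ is a resolution of $\psi$ over $H$, so the identity of $\psi$ lifts to a chain map $\rho_T^*\mathcal J_T\to\mathcal I$.
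Together with the maps $\Phi_T$, these lifts give a morphism of double complexes
\begin{equation}\label{eq:double}
\bigoplus_{T\text{ active}}\Hom_H(Y_T,\rho_T^*\mathcal J_T)\longrightarrow\Hom_H(X,\mathcal I).
\end{equation}
Since $\rho_T$ is surjective, we have
\[
\Hom_H(\chi_T,\rho_T^*\mathcal J_T)=\Hom_{H_T}(\theta_T\chi,\mathcal J_T).
\]

Fix a degree $n$ in the complexes $X$ and $Y_T$, and take cohomology in the other direction.
By Lemma~\ref{lem:eta}(2) and Shapiro's lemma, \eqref{eq:double} induces a map
\[
\bigoplus_T\ \bigoplus_{\substack{U\in\U_T\\|U|=n}}\det(U)^*\otimes\Ext^*_{H_T}(\theta_T\chi,\psi)
\longrightarrow
\bigoplus_{\substack{U\text{ spherical}\\|U|=n}}\det(U)^*\otimes\Ext^*_{H_U}(\theta_U\chi,\psi).
\]
The summand $(T,U)$ is sent to the summand $U$ by inflation to $H$ followed by restriction to $H_U$.
This composite is inflation along $\rho_T\colon H_U\to H_T$.
The families $\U_T$ are disjoint, because $T$ is the active part of each member of $\U_T$.
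By Lemma~\ref{lem:inert}, the displayed map is therefore an isomorphism.

Only finitely many $n$ occur, so \eqref{eq:double} is a quasi-isomorphism of total complexes.
Its target computes $\Ext^*_H(\chi,\psi)$ by Proposition~\ref{prop:resolution}.
The K\"unneth formula identifies the cohomology of its source with the sum in Theorem~\ref{thm:recursion}.
The resulting isomorphism is induced by inflation and by the $\Phi_T$, so it is independent of the chosen resolutions and lifts.
This proves the theorem.\qed

\section{Extensions between characters}

\subsection{Active flags}\label{sec:flags}
Put $T_0=S$ and $\chi_0=\chi$.
An \emph{active flag} for $\chi$ is a sequence
\[
\F=(T_1\supseteq\cdots\supseteq T_m),\qquad m\geq0,
\]
of nonempty spherical subsets such that $T_i$ is active for $\chi_{i-1}$, where
\[
\chi_i=\theta_{T_i}\chi_{i-1}=(x_i,I_i)
\]
is a character of $H_{T_i}$.
We say that $\F$ \emph{ends at} $x_m=w_{T_m}\cdots w_{T_1}x$.
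Put
\[
|\F|=\sum_{i=1}^m|T_i|,\qquad \det(\F)=\bigotimes_{i=1}^m\det(T_i),\qquad T_{m+1}=\varnothing.
\]
For $\psi=(y,J)$ and $0\leq i\leq m$, let $\Delta_i$ be the complex of spherical subsets of
\[
T_i\cap T_{i+1}^\perp\cap(I_i\triangle J)
\]
that are inert for $\chi_i$.
These complexes have disjoint vertex sets.
Their join is denoted by $\Delta_\F(\psi)=\Delta_0*\cdots*\Delta_m$.

\begin{theorem}\label{thm:flags}
Let $H$ be a degenerate Hecke algebra, and let $\chi$ and $\psi=(y,J)$ be characters.
Then there is a canonical isomorphism
\[
\Ext^n_H(\chi,\psi)\cong\bigoplus_{\F}\det(\F)^*\otimes\rH^{\,n-|\F|-1}\bigl(\Delta_\F(\psi)\bigr),
\]
where $\F$ runs over the active flags for $\chi$ that end at $y$.
\end{theorem}

\begin{proof}
We use induction on $n$, for all degenerate Hecke algebras at once, and apply Theorem~\ref{thm:recursion}.
The algebra $H_\varnothing$ is a product of copies of $k$.
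Hence the summand $T=\varnothing$ is $\rH^{n-1}(\Delta_\varnothing(\chi,\psi))$ if $x=y$, and zero otherwise.
This is the contribution of the empty flag.

In a summand with $T\neq\varnothing$ we have $j<n$, so the induction hypothesis applies to $\Ext^j_{H_T}(\theta_T\chi,\psi)$.
Prefixing $T$ identifies the active flags for $\theta_T\chi$ with the active flags for $\chi$ that begin with $T$.
We conclude by the formula
\[
\rH^{\,a-1}(\Delta*\Delta')\cong\bigoplus_{i+j=a}\rH^{\,i-1}(\Delta)\otimes\rH^{\,j-1}(\Delta').\qedhere
\]
\end{proof}

Here \emph{canonical} includes compatibility with algebra automorphisms permuting the $e_x$ and the $\tau_s$ according to an automorphism of the data $(W,S,\X,(R_x))$.
This holds because $\eta_U$, $\rho_T$ and $\Phi_T$ are defined in terms of these generators.
We write
\[
P(\chi,\psi)=\sum_{n\geq0}\dim\Ext_H^n(\chi,\psi)\,u^n.
\]

\begin{corollary}\label{cor:rational}
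Let $d$ be the largest size of a spherical subset.
\begin{enumerate}
\item The series $P(\chi,\psi)\prod_{j=1}^d(1-u^{2j})$ is a polynomial.
\item If $W$ is finite, each $\Delta_\F(\psi)$ is contractible or homotopy equivalent to a sphere, possibly $S^{-1}$.
In particular, $P(\chi,\psi)$ does not depend on $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Insert two further copies of some $T_i$ next to $T_i$ in an active flag.
The set $T_i$ is active for $\chi_i$, the operation $\theta_{T_i}$ is an involution, and $T_i\cap T_i^\perp=\varnothing$.
So the result is an active flag with the same end and the same complex.
Every active flag arises by such insertions from a unique one in which no set occurs more than twice.
There are finitely many of the latter, and the distinct sets in any one of them have distinct sizes.

(2) Every subset of $S$ is spherical, and the Coxeter graph is a forest.
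Thus $\Delta_i$ is the independence complex of the forest on its vertex set whose edges are those of the Coxeter graph joining different colours of $\chi_i$.
The join is the independence complex of the disjoint union of these forests.
By \cite{EH}, the independence complex of a forest is contractible or homotopy equivalent to a sphere.
\end{proof}

\subsection{Stanley--Reisner rings and complexity}
Let $Q_\chi$ be the poset of nonempty subsets that are active for $\chi$, ordered by inclusion.
Grade the Stanley--Reisner ring of its order complex by giving the variable of $T$ degree $|T|$.

\begin{lemma}\label{lem:SR}
The number $a_n$ of active flags for $\chi$ with $|\F|=n$ is the dimension of the degree-$n$ part of this ring.
\end{lemma}

\begin{proof}
That dimension counts the weakly decreasing sequences in $Q_\chi$ of total size $n$.
For $T\in Q_\chi$, conjugation by $w_T$ identifies $Q_{\theta_T\chi}$ with $(Q_\chi)_{\leq T}$ and preserves sizes.
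The claim follows by induction on $n$, sorting both kinds of sequence by their first term.
\end{proof}

Put $b_n=\sum_\psi\dim\Ext^n_H(\chi,\psi)$, the sum being over all characters.
The \emph{complexity} $\cx(\chi)$ is the least integer $c\geq0$ with $b_n=O(n^{c-1})$.
For finite $W$, this is the usual complexity of the module $\chi$.

\begin{theorem}\label{thm:complexity}
For an active subset $T$, let $\nu(T)$ be $|T|$ minus the number of components of $T$ contained in $S_x$.
Then
\[
\cx(\chi)=\max\{\nu(T)\mid T\text{ is active for }\chi\}.
\]
\end{theorem}

\begin{proof}
Given an active flag, put
\[
y=x_m,\qquad J=\bigcup_{i=0}^m\,(I_i\cap T_{i+1}^\perp).
\]
We have $J\subseteq S_y$ by \eqref{eq:R}, since $y\in W_{T_{i+1}}x_i$.
For $\psi=(y,J)$, the complex $\Delta_\F(\psi)$ is $\{\varnothing\}$.
Hence $a_n\leq b_n$.
Every $\Delta_\F(\psi)$ has at most $|S|$ vertices, so $b_n$ is at most a constant times $a_n+a_{n-1}+\dots+a_{n-|S|}$.
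By Lemma~\ref{lem:SR}, $\cx(\chi)$ is therefore the largest number of elements in a chain of $Q_\chi$.

The function $\nu$ is strictly increasing on active sets.
To see this, let $T\subsetneq T'$ be active and compare the contributions inside each component $K$ of $T'$ with $K\not\subseteq T$.
If $K\not\subseteq S_x$, then $\nu(K)=|K|>\nu(T\cap K)$.
If $K\subseteq S_x$, then $|K|\geq2$ and $\nu(K)=|K|-1$, whereas $\nu(T\cap K)\leq|K|-2$.
So a chain with largest element $T$ has at most $\nu(T)$ elements.

To attain this bound, build the components of $T$ one after another.
Start each with a nil vertex if it has one, and otherwise with an edge joining the colours $0$ and $1$.
Then add adjacent vertices one at a time.
\end{proof}

For example, in the $0$-Hecke algebra of a finite irreducible Coxeter group, every character with $I\neq\varnothing,S$ has complexity $|S|-1$.

\subsection{Supersingular modules}
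We return to Example~\ref{ex:prop}.
By \cite{Oll,Vig17}, a finite-dimensional simple $\HG(G)$-module is supersingular if and only if it contains a character of $H$ for which no component of $S$ is inert.
Its restriction to $H$ is then a direct sum of characters, since it is spanned by the translates of that character under the $h_w$ of length zero.

\begin{corollary}\label{cor:sc}
Let $G$ be split, semisimple and simply connected.
Then Theorem~\ref{thm:flags} computes $\Ext^n_{\HG(G)}(\chi,\psi)$ for all $n$ and all simple supersingular modules $\chi=(x,I)$ and $\psi$.
If $G$ is almost simple of rank $r$, then
\[
\cx(\chi)=
\begin{cases}
r-1,&\text{if }x=1;\\
r,&\text{if }x\neq1.
\end{cases}
\]
\end{corollary}

\begin{proof}
The first assertion holds because $\HG(G)=H$.
For the second, the Coxeter graph is connected with $r+1$ vertices, and the spherical subsets are the proper subsets.
The coroots generate the cocharacter lattice, so $x=1$ if and only if $S_x=S$.

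If $x\neq1$, choose a nil vertex and delete a different vertex which is a leaf of a spanning tree.
The remaining set is active with $\nu=r$, which is the largest possible value.
If $x=1$, every active set has $\nu\leq r-1$, and this settles the case $r=1$.
For $r\geq2$, choose an edge joining the two colours and a spanning tree containing it.
Deleting a leaf outside that edge leaves an active set with $\nu=r-1$.
Now apply Theorem~\ref{thm:complexity}.
\end{proof}

In particular, the complexity vanishes only when $r=1$ and $x=1$.
This agrees with Kozio\l's criterion for finite projective dimension \cite{Koz}.

Next let $G=\GL_n$ with $n\geq2$.
Let $\omega$ be the standard monomial matrix rotating the affine Dynkin diagram, whose $n$-th power is a scalar uniformizer.
Choose the lifts $n_s$ to be the conjugates of one of them under the powers of $\omega$.
Then $\HG(G)$ is the skew Laurent ring $H[h_\omega^{\pm1}]$, and conjugation by $h_\omega$ permutes the $e_x$ and the $\tau_s$.

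For simple supersingular modules $M$ and $N$, let $M_\chi$ and $N_\psi$ be their isotypic components over $H$.
Put
\[
E^i=\bigoplus_{\chi,\psi,\F}\Hom_k(M_\chi,N_\psi)\otimes\det(\F)^*\otimes\rH^{\,i-|\F|-1}\bigl(\Delta_\F(\psi)\bigr),
\]
with $\F$ as in Theorem~\ref{thm:flags}.
Let $\omega$ act on the first factor by conjugation by $h_\omega$, and on the others by rotating the diagram.

\begin{corollary}\label{cor:GL}
For every $i\geq0$, there is an exact sequence
\[
0\to\coker(1-\omega\mid E^{i-1})\to\Ext^i_{\HG(\GL_n)}(M,N)\to\ker(1-\omega\mid E^i)\to0.
\]
\end{corollary}

\begin{proof}
Write $\HG=\HG(\GL_n)$.
Since $\HG$ is a skew Laurent ring, we have an exact sequence
\[
0\to\HG\otimes_HM\to\HG\otimes_HM\to M\to0,
\]
whose first map is $a\otimes m\mapsto a\otimes m-ah_\omega^{-1}\otimes h_\omega m$.
Apply $\Ext_{\HG}(-,N)$ and Shapiro's lemma.
By Theorem~\ref{thm:flags} and its compatibility with automorphisms, $\Ext^i_H(M,N)\cong E^i$ equivariantly for $\omega$.
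\end{proof}

\begin{remark}
For any split $G$, Theorem~\ref{thm:flags} gives the groups $\Ext^j_H(M,N)$ in the Hochschild--Serre spectral sequence
\[
H^i(\Omega,\Ext^j_H(M,N))\Longrightarrow\Ext^{i+j}_{\HG(G)}(M,N).
\]
We have not analyzed this spectral sequence outside the two cases above.
\end{remark}

\section{Examples}

When $S_x=S$ and $x$ is fixed, we denote the character $(x,I)$ by $I$.

\subsection{The nilpotent case}
If all $R_x$ are empty, every spherical subset is active and every $\Delta_\F(\psi)$ is $\{\varnothing\}$.
Thus Theorem~\ref{thm:flags} counts flags of spherical subsets.
For the nilCoxeter algebra of a finite group, it gives the series $(1-u)^{-|S|}$ of \cite{Ben}.
For finite $W$ and $\X=W$, it recovers the formula of \cite{Koi} for Cayley graphs, with the length grading forgotten.

\subsection{First extensions}
In a $0$-Hecke algebra, a nonempty active set has at least two elements.
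Therefore
\[
\Ext^1_H(I,J)\cong\rH^0(\Delta_\varnothing(I,J)).
\]
For finite $W$, the vertex set of this complex is the union of the two simplices $I\setminus J$ and $J\setminus I$.
The complex is disconnected exactly when both are nonempty and no element of one commutes with an element of the other.
This is the criterion of \cite{DHT,Fay}.

\subsection{The $0$-Hecke algebra of the symmetric group}
Let $S=\{1,\dots,r\}$ be of type $A_r$, with $r\geq2$.
For $r=2$, the set $S$ is active for $\{1\}$, and $\theta_S\{1\}=\{1\}$.
Theorem~\ref{thm:recursion} gives
\begin{equation}\label{eq:A2}
P(\{1\},\{1\})=\frac1{1-u^2},\qquad P(\{1\},\{2\})=\frac u{1-u^2}.
\end{equation}
We will also use that, for a finite $0$-Hecke algebra, the characters $\varnothing$ and $S$ have no extensions with other characters.
This follows from the central idempotents in the proof of Lemma~\ref{lem:inert}.

\begin{proposition}
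For the $0$-Hecke algebra of type $A_r$, we have
\[
P(\{1\},\{1\})=\frac1{(1-u^2)(1-u^6)(1-u^8)\cdots(1-u^{2r})},
\]
where only the first factor occurs if $r=2$.
\end{proposition}

\begin{proof}
Let $p_r$ be this Poincar\'e series, and let $p'_r=P(\{1,\dots,r-1\},\{1\})$ in type $A_r$.
The nonempty active sets for $\{1\}$ are the intervals $T=\{1,\dots,j\}$ with $j\geq2$, and $\theta_T\{1\}=\{1,\dots,j-1\}$.
Hence
\[
p_r=1+\sum_{j=2}^ru^jp'_j.
\]
Let $r\geq3$, and apply Theorem~\ref{thm:recursion} to $p'_r$.
The complex for $T=\varnothing$ is the simplex on $\{2,\dots,r-1\}$, so it contributes nothing.
An active set $\{j,\dots,r\}$ with $j\geq2$ also contributes nothing, because $\{1\}$ restricts on it to the character $\varnothing$.
Only $T=S$ remains, and it gives $p'_r=u^rp_r$.
Thus $p_r=p_{r-1}+u^{2r}p_r$, and the claim follows from \eqref{eq:A2}.
\end{proof}

\subsection{The Iwahori block of $\SL_3$}
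Let $G=\SL_3$ and $x=1$.
The Coxeter graph is a triangle on $S=\{0,1,2\}$, and the supersingular characters are the nonempty proper subsets.
The nonempty active sets for $I=\{0\}$ are $T=\{0,1\}$ and $T=\{0,2\}$.
For both, $T^\perp=\varnothing$ and $\theta_TI=\{0\}$.
The complex $\Delta_\varnothing(I,J)$ is $\{\varnothing\}$ for $J=I$, is a point for $J\supsetneq I$ with $|J|=2$, and has two contractible components when $0\notin J$.
Theorem~\ref{thm:recursion} and \eqref{eq:A2} give the following series.
\[
\renewcommand{\arraystretch}{2.1}
\begin{array}{c|cccc}
J&\{0\}&\{1\},\ \{2\}&\{0,1\},\ \{0,2\}&\{1,2\}\\\hline
P(\{0\},J)&\dfrac{1+u^2}{1-u^2}&\dfrac{u}{1-u^2}&\dfrac{u^2}{1-u^2}&\dfrac{u+u^3}{1-u^2}
\end{array}
\]
In particular, $\{0\}$ and $\{0,1\}$ have no extension in degree one, but have a one-dimensional extension group in every positive even degree.

\begin{thebibliography}{DHT}

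\bibitem[Abe]{Abe} N.~Abe, \emph{Extension between simple modules of pro-$p$-Iwahori Hecke algebras}, J. Inst. Math. Jussieu \textbf{22} (2023).

\bibitem[AI]{AI} Y.~Asao and S.~O.~Ivanov, \emph{Magnitude homology is a derived functor}, preprint, 2024.

\bibitem[Ben]{Ben} D.~J.~Benson, \emph{The cohomology of the nilCoxeter algebra}, arXiv:2407.21175.

\bibitem[BB]{BB} A.~Bj\"orner and F.~Brenti, \emph{Combinatorics of Coxeter groups}, Graduate Texts in Mathematics 231, Springer, 2005.

\bibitem[DCS]{DCS} C.~De Concini and M.~Salvetti, \emph{Cohomology of Coxeter groups and Artin groups}, Math. Res. Lett. \textbf{7} (2000).

\bibitem[Deo]{Deo} V.~V.~Deodhar, \emph{On some geometric aspects of Bruhat orderings II. The parabolic analogue of Kazhdan--Lusztig polynomials}, J. Algebra \textbf{111} (1987).

\bibitem[DHT]{DHT} G.~Duchamp, F.~Hivert and J.-Y.~Thibon, \emph{Noncommutative symmetric functions VI: free quasi-symmetric functions and related algebras}, Internat. J. Algebra Comput. \textbf{12} (2002).

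\bibitem[Dup]{Dup} N.~Dupr\'e, \emph{Pro-$p$ Iwahori--Hecke modules in semisimple rank one and singularity categories}, arXiv:2604.11235.

\bibitem[EH]{EH} R.~Ehrenborg and G.~Hetyei, \emph{The topology of the independence complex}, European J. Combin. \textbf{27} (2006).

\bibitem[Fay]{Fay} M.~Fayers, \emph{$0$-Hecke algebras of finite Coxeter groups}, J. Pure Appl. Algebra \textbf{199} (2005).

\bibitem[Koi]{Koi} J.~Koizumi, \emph{Magnitude homology of tope graphs}, arXiv:2607.11863.

\bibitem[Koz]{Koz} K.~Kozio\l, \emph{Homological dimension of simple pro-$p$-Iwahori--Hecke modules}, Math. Res. Lett. \textbf{26} (2019).

\bibitem[Nad]{Nad} S.~Nadimpalli, \emph{On extensions of characters of affine pro-$p$ Iwahori--Hecke algebra}, preprint, 2017.

\bibitem[Nor]{Nor} P.~N.~Norton, \emph{$0$-Hecke algebras}, J. Austral. Math. Soc. Ser. A \textbf{27} (1979).

\bibitem[Oll]{Oll} R.~Ollivier, \emph{Compatibility between Satake and Bernstein isomorphisms in characteristic $p$}, Algebra Number Theory \textbf{8} (2014).

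\bibitem[OS]{OS} R.~Ollivier and P.~Schneider, \emph{Pro-$p$ Iwahori--Hecke algebras are Gorenstein}, J. Inst. Math. Jussieu \textbf{13} (2014).

\bibitem[Tit]{Tit} J.~Tits, \emph{Normalisateurs de tores I. Groupes de Coxeter \'etendus}, J. Algebra \textbf{4} (1966).

\bibitem[Vig05]{Vig05} M.-F.~Vign\'eras, \emph{Pro-$p$-Iwahori Hecke ring and supersingular $\overline{\mathbb F}_p$-representations}, Math. Ann. \textbf{331} (2005).

\bibitem[Vig17]{Vig17} M.-F.~Vign\'eras, \emph{The pro-$p$-Iwahori Hecke algebra of a reductive $p$-adic group III}, J. Inst. Math. Jussieu \textbf{16} (2017).

\end{thebibliography}

\end{document}
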